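# How many harmonics are enough for LISA? Truncation biases are second order in the missing signal for non-spinning, large-mass-ratio mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Templates that omit higher-order modes will bias parameter estimation on the loudest black hole mergers observed by the Laser Interferometer Space Antenna (LISA). This has been shown numerically for particular sets of modes, but it is not known how quickly the bias disappears as more are added. We derive the rate for the plunge, merger and ringdown of a non-spinning binary in the limit of large mass ratio. If the template contains all modes with $\ell\le L$, the missing signal-to-noise ratio (SNR) decays as $e^{-\gamma L}$ for the worst orientation, with $\gamma\simeq0.2492$. The likelihood gradient that produces the bias decays as $e^{-2\gamma L}$, and both exponents are sharp. At large SNR $\rho$, unbiased inference therefore requires $L\simeq2.0\ln\rho$. This is half the multipole order, and a quarter of the modes, demanded by the indistinguishability criterion. Equivalently, the mismatch due to truncation need only scale as $1/\rho$, rather than $1/\rho^2$. The bounds apply to the global likelihood maximum and to the posterior, without the linear signal approximation.

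## I. INTRODUCTION

LISA will record massive black hole mergers with SNRs in the thousands. Statistical errors shrink as the SNR grows, while errors caused by an imperfect template do not. The number of angular harmonics in a waveform model will thus limit the accuracy of parameter estimation (PE).

Pitte et al. [1] demonstrated the resulting bias for one binary. Yi et al. [2] mapped it over total mass, mass ratio and inclination for non-spinning systems. They also found that approximate $(5,5)$ and $(6,6)$ modes can shift the posteriors, and asked how many modes will ultimately be needed. A sequel [3] extended the maps to aligned spins and higher masses. Other studies have counted the quasinormal modes needed in ringdown analyses [4] and measured the biases caused by differences between waveform models [5, 6]. All of these compare finite sets of modes numerically, so they do not control the infinite remainder.

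The standard way to control a remainder $\delta h$ is the indistinguishability criterion $\|\delta h\|\lesssim1$ [7], which requires a mismatch of order $1/\rho^2$. The criterion is conservative, because only the part of $\delta h$ tangent to the template family causes a bias [8–10]. Harmonics of different frequency are also known to be approximately orthogonal [11]. To our knowledge, it has not been shown that these facts change the *scaling* of the requirement with SNR.

In this paper we show that they do. Let $h$ be the signal of a small body plunging from the innermost stable circular orbit (ISCO) into a Schwarzschild black hole. Let $h_L$ contain its modes with $\ell\le L$, let $\delta h=h-h_L$, and let $\rho$ be the root-mean-square SNR over orientations and sky positions. Our main result is that, as $L\to\infty$,

$$\max_{\rm angles}\|\delta h\|=\rho\,e^{-\gamma L+o(L)},\tag{1}$$

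$$\max_{\rm angles}\ \max_i\big|(\partial_ih_L|\delta h)\big|=\rho^2e^{-2\gamma L+o(L)},\tag{2}$$

with $\gamma\simeq0.24916$. The inner product in Eq. (2) is the gradient of the log likelihood at the true parameters. The truncation orders needed to remove the bias and to remove the residual are, respectively,

$$L_{\rm bias}\simeq\frac{\ln\rho}{2\gamma}=2.01\ln\rho,\qquad L_{\rm res}\simeq\frac{\ln\rho}{\gamma}=4.01\ln\rho.\tag{3}$$

Section IV gives the precise meaning of $L_{\rm bias}$. These results are asymptotic in $L$, and the limit of large mass ratio is taken first. We do not derive them for comparable masses.

Several ingredients have precedents. An exponential falloff with $\ell$ was found numerically for radial infall [12], and WKB methods have long been used for the high multipoles of circular orbits [13]. We deform source integrals into the complex plane as in Landau's method for semiclassical matrix elements [14]. A similar doubling of convergence rates is familiar from duality arguments in numerical analysis [15]. Here the doubling is not automatic. LISA views the source from one direction only, and neighboring multipoles are not orthogonal during the merger.

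In Sec. II we define the bias and the waveform. In Sec. III we bound every mode at every frequency, and in Sec. IV we use that bound to obtain Eqs. (1)–(3). Technical steps are collected in the appendices. We set $G=c=1$.

## II. METHODOLOGY

### A. Measuring the bias

We use the usual noise-weighted inner product $(\cdot|\cdot)$, summed over channels, with a lower cutoff $f_{\min}>0$. The signal is short, so we treat the constellation as static. We assume that the transfer functions divided by the noise amplitude, and their angular derivatives, grow at most as a power of the frequency. This allows the full finite-arm response. For the lower bounds only, we assume that the sky-averaged sensitivity $\bar S(f)$ is asymptotic to a power law as $f\to\infty$.

The parameters $\boldsymbol\theta$ are the redshifted mass $M$, the amplitude $\mu/D$, the arrival time, three orientation angles and two sky angles. Here $\mu\ll M$ is the smaller mass and $D$ is the distance. For a zero-noise injection $h_{\rm tr}=h(\boldsymbol\theta_{\rm tr})$, the likelihood is

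$$\ln\mathcal L_L(\boldsymbol\theta)=-\tfrac12\|h_{\rm tr}-h_L(\boldsymbol\theta)\|^2.$$

Let $\boldsymbol\theta_{\rm bf}$ be its global maximum, the point sought by direct likelihood optimization in Ref. [2]. In the spirit of Refs. [9, 10], we measure the significance $\mathcal N$ of the bias by

$$\mathcal N^2=2\left[\ln\mathcal L_L(\boldsymbol\theta_{\rm bf})-\ln\mathcal L_L(\boldsymbol\theta_{\rm tr})\right].\tag{4}$$

For a Gaussian posterior, $\mathcal N$ is the largest bias, in standard deviations, of any linear combination of parameters. The indistinguishability criterion rests on the bound $\mathcal N\le\|\delta h\|$.

### B. The plunge waveform

At leading order in $\mu/M$, the merger and ringdown are sourced by the geodesic that leaves the ISCO [16]. We set $M=1$ and define

$$x=6/r,\qquad w=\sqrt{x-1},\qquad p=x^2(3-x).$$

The ISCO, light ring and horizon lie at $x=1,2,3$. The orbit and the tortoise coordinate satisfy

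$$\frac{d\tau}{dx}=\frac{18}{x^2w^3},\quad\frac{dt}{dx}=\frac{36\sqrt2}{pw^3},\quad\varphi=-\frac{\sqrt{12}}{w},\quad\frac{dr_*}{dx}=-\frac{18}{p}.\tag{5}$$

Let $\psi$ be the homogeneous Zerilli ($\ell+m$ even) or Regge–Wheeler ($\ell+m$ odd) solution that is ingoing at the horizon and has unit incident amplitude. Let $\mathfrak h_{ab}$ be the vacuum metric perturbation reconstructed from $\Psi=e^{i\omega t}\psi\,Y^*_{\ell m}$ [17]. Up to a constant phase, the Green-function solution for the modes of $h_+-ih_\times$ is

$$\tilde h_{\ell m}(\omega)=\frac{8\pi\mu}{D\omega}\sqrt{\frac{(\ell-2)!}{(\ell+2)!}}\int d\tau\,W\,u^au^b\mathfrak h_{ab}.\tag{6}$$

The geodesic spends an infinite time near the ISCO. We therefore switch the source on with $W=[w/(w+w_0)]^4$, in both injection and template. This factor decays as $|t|^{-4}$ at early times. The small constant $w_0>0$ does not affect any exponent below.

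The contraction in Eq. (6) equals $e^{i\omega t-im\varphi}$ times a linear combination of $\psi$ and $\partial_{r_*}\psi$. The coefficients are analytic in the upper half plane $\mathbb H=\{\operatorname{Im}x>0\}$, bounded at $x=1$, and polynomially bounded in $\ell$ and $\omega$. We may therefore deform the path $1<x<3$ into $\mathbb H$.

Near the horizon the integrand is $(3-x)^{-4i\omega}$ times a meromorphic function. That end of the integral is defined by continuation from $\operatorname{Im}\omega>0$. It equals the integral over a small clockwise loop around $x=3$, divided by $1-e^{-8\pi\omega}$. Reflection symmetry lets us take $\omega>0$ if we treat all $m$.

### C. The phase at large multipole number

We define

$$J=\ell+\tfrac12,\qquad j=\sqrt{27}\,\omega,\qquad b=2j/J,\qquad\Omega=\omega/J=b/\sqrt{108}.$$

Thus $j$ is the multipole that rings at frequency $\omega$. The ISCO frequency corresponds to $b=1/\sqrt2$, and the light-ring frequency to $b=2$.

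Both potentials equal $J^2p/108$ at leading order. The WKB solution is then $\psi\propto y^{-1/2}e^{iJ\zeta}$, where

$$y=\sqrt{b^2-p},\qquad\zeta=\sqrt3\int\frac yp\,dx,\tag{7}$$

and $y>0$ at the horizon. For $b\le2$ there is a barrier $x_t\le x\le x_i$, and the integral starts at its outer edge $x_t$. For $b>2$ it starts at a real point of $(0,3)$. Appendix A shows that $R=\operatorname{Im}\zeta$ controls the size of $\psi$ throughout $\mathbb H$.

The exponential factor in Eq. (6) is $e^{iJS}e^{i(J-m)\varphi}$, with

$$S=\Omega t-\varphi+\zeta,\qquad S'=\frac{\sqrt3}{pw^3}\left(2\sqrt2\,b-p+w^3y\right).\tag{8}$$

Since $\operatorname{Im}\varphi\ge0$ in $\mathbb H$, the factor $e^{i(J-m)\varphi}$ has modulus at most one. A contour on which $g=\operatorname{Im}S$ is large therefore bounds all values of $m$ at once.

We will use two identities, both verified by direct substitution. The first is

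$$\frac{\partial}{\partial b}\frac Sb=\frac{\varphi+\Phi}{b^2},\qquad\Phi=\sqrt3\int\frac{dx}{y},\tag{9}$$

where $\Phi$ has the same starting point as $\zeta$. The second is $(2\sqrt2b-p)^2-w^6y^2=3(3-x)F$, where

$$F=y^2+\kappa^2x^2=x^3+(\kappa^2-3)x^2+b^2,\qquad\kappa=\frac{2\sqrt2-b}{\sqrt3}.\tag{10}$$

Every saddle point of $S$ is thus a root of the cubic $F$.

## III. RESULTS: A UNIFORM BOUND ON THE MODE SPECTRA

We now show that for every $\epsilon>0$, every $(\ell,m)$ and every frequency in band,

$$|\tilde h_{\ell m}|+|\partial_\omega\tilde h_{\ell m}|\le C_\epsilon\frac\mu D\exp\left[-\gamma j-\tfrac12(J-j)_++\epsilon(J+j)\right],\tag{11}$$

where $(u)_+=\max(u,0)$. At a given frequency, the modes with $\ell\lesssim j$ thus share a common bound, and each further multipole costs a factor $e^{-1/2}$.

It suffices to find, for each $b$, a contour on which

$$g\ge\frac{\gamma b}2+\frac12\left(1-\frac b2\right)_+.\tag{12}$$

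The $\epsilon$ in Eq. (11) absorbs powers of $J$ and $j$, as well as the small loop at the horizon. It also allows each contour to serve for nearby values of $b$, so the bound is uniform on compact ranges of $b$. At small and large $b$ we use fixed contours. The frequency derivative introduces a factor of $t$, which is integrable because of $W$.

### A. Frequencies up to the ISCO frequency

Here we keep the real contour. For $b<\sqrt2$ the ISCO lies inside the barrier, and $g=R(x)\ge R(1)$ on $1\le x<3$. The value $R(1)$ decreases with $b$.

At $b=1/\sqrt2$ we substitute $u=\sqrt{2p}$ and use $x_t>0.44$:

$$R(1)=\int_1^2\frac{\sqrt{1-x/3}}{1-x/2}\,\frac{\sqrt{u^2-1}}{u^2}\,du>1.18\left[\ln(2+\sqrt3)-\frac{\sqrt3}2\right]>0.53.\tag{13}$$

By continuity, $g>1/2$ for all $b\le b_0$, where $b_0$ is slightly larger than $1/\sqrt2$. This implies Eq. (12), since the constant $\gamma$ found below is smaller than $1/2$.

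### B. Frequencies between the ISCO and the light ring

For $1/\sqrt2<b\le2$, the phase has exactly one saddle $x_s$ in $\mathbb H$. Appendix B shows that the contour can be chosen so that $g$ attains its minimum there. We write $G(b)=g(x_s)$ and define $\gamma=G(2)$.

At $b=2$ all integrals are elementary. With $v=\sqrt{x+1}$, and up to real constants,

$$t=-\sqrt2\left(\frac{36}w+44\arctan w+\frac{12w}x\right)+4\operatorname{artanh}\frac w{\sqrt2},$$

$$\sqrt{27}\,\zeta=\frac{6v}x-2\ln\frac{v-1}{v+1}+2\ln\frac{2+v}{2-v}.$$

The saddle solves $3x^3-(8\sqrt2-3)x^2+12=0$, so $x_s=1.898773+0.540481\,i$. At this point

$$\operatorname{Im}t=6.19440,\qquad\sqrt{27}\operatorname{Im}\zeta=-0.19953,\qquad\operatorname{Im}\varphi=0.90455.$$

Therefore

$$\gamma=\frac{6.19440-0.19953}{\sqrt{27}}-0.90455=0.24916<\frac14.\tag{14}$$

For $b<2$ the integrals are elliptic. In Appendix C we use the addition theorem to prove that

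$$\operatorname{Im}(\varphi+\Phi)\big|_{x_s}<-\tfrac12\tag{15}$$

over the whole range. Since $S'(x_s)=0$, Eq. (9) then gives $d(G/b)/db<-1/(2b^2)$. Integrating from $b$ to $2$ yields $G(b)\ge\gamma b/2+(1-b/2)/2$, which is Eq. (12).

### C. Frequencies above the light-ring frequency

For $b>2$ we keep the contour used at $b=2$. The inverse function $x(\Phi)$ is elliptic, and it is real when $\Phi$ is real. Hence $\Phi$ cannot become real along a path that stays in $\mathbb H$. Just above the segment $(0,3)$ we have $\operatorname{Im}\Phi>0$, because $y>0$ on that segment. It follows that $\operatorname{Im}\Phi>0$ along every such path.

Equation (9) now shows that $g/b$ is nondecreasing in $b$ at each point of $\mathbb H$. On the contour, $g\ge\gamma$ at $b=2$. Thus $g\ge\gamma b/2$ for all $b\ge2$, which completes the derivation of Eq. (11).

## IV. BIASES DUE TO EXCLUDING THE MODES WITH $\ell>L$

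### A. Upper bounds

The spin-weighted harmonics, the response and the parameter derivatives contribute only powers of $\ell$ and $\omega$. We sum Eq. (11) first over all modes and then over $\ell>L$. After relabeling $\epsilon$, the noise-whitened spectra satisfy

$$|\tilde h|,\ |\tilde h_L|\le C\rho\,e^{-(\gamma-\epsilon)j},\qquad|\delta\tilde h|\le C\rho\,e^{-\gamma j-(L-j)_+/2+\epsilon(L+j)}.\tag{16}$$

Their first parameter derivatives obey the same bounds.

Because $2\gamma<1/2$, we have

$$2\gamma j+\tfrac12(L-j)_+\ge2\gamma\max(j,L).$$

Multiplying the bounds in Eq. (16) and integrating over frequency gives, for every $\epsilon>0$ and uniformly in the angles,

$$\|\delta h\|^2,\quad\|\partial_i\delta h\|^2,\quad|(\partial_ih|\delta h)|,\quad|(\partial_ih_L|\delta h)|\ \le\ C_\epsilon\rho^2e^{-(2\gamma-\epsilon)L}.\tag{17}$$

The same bound holds when the two factors are evaluated at different parameters, provided their masses are sufficiently close for the given $\epsilon$.

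The mechanism can be read from Eq. (16). The missing modes are concentrated near $j=L$, where the whole template has already fallen by a factor $e^{-\gamma L}$. They could still overlap with the louder part of the template at $j<L$. The bounds of Secs. III A and III B show that their low-frequency wings are too steep for that overlap to dominate.

### B. The best fit and the posterior

We take a continuous positive prior on a compact convex region, with $\boldsymbol\theta_{\rm tr}$ in its interior. Exact discrete degeneracies, such as the reflected sky position, are removed by keeping one copy.

Let $s=\rho|\boldsymbol\theta-\boldsymbol\theta_{\rm tr}|$. We assume that the source is identifiable with complete templates, in the sense that

$$\|h(\boldsymbol\theta)-h_{\rm tr}\|\ge c_0s\tag{18}$$

for some $c_0>0$. This holds whenever the Fisher matrix is invertible at $\boldsymbol\theta_{\rm tr}$ and no other point of the region gives the same signal.

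The log likelihood relative to its value at the injection is exactly

$$\Delta(\boldsymbol\theta)=-\tfrac12\|h-h_{\rm tr}\|^2+\Lambda,\qquad\Lambda=(h-h_{\rm tr}|\delta h)-\tfrac12\|\delta h\|^2+\tfrac12\|\delta h_{\rm tr}\|^2.\tag{19}$$

Fix a small ball around $\boldsymbol\theta_{\rm tr}$ in which Eq. (17) applies. Outside the ball, and for large $L$, both $\|\delta h\|$ and $\|\delta h_{\rm tr}\|$ are smaller than $\|h-h_{\rm tr}\|/8$. There $\Delta\le-c_0^2s^2/4<0$, so the global maximum lies inside.

Inside the ball, integrating Eq. (17) along the segment from $\boldsymbol\theta_{\rm tr}$ to $\boldsymbol\theta$ gives

$$|\Lambda|\le\mathcal Es,\qquad\mathcal E=C\rho\,e^{-(2\gamma-\epsilon)L}.$$

Thus $\Delta\le-c_0^2s^2/2+\mathcal Es$. Since $\Delta(\boldsymbol\theta_{\rm bf})\ge0$, we obtain

$$|\boldsymbol\theta_{\rm bf}-\boldsymbol\theta_{\rm tr}|\le\frac{2C}{c_0^2}\,e^{-(2\gamma-\epsilon)L},\qquad\mathcal N\le\frac C{c_0}\,\rho\,e^{-(2\gamma-\epsilon)L}.\tag{20}$$

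The truncated posterior is the complete one reweighted by $e^\Lambda$. The complete likelihood lies between two Gaussians in $s$, by Eq. (18) and the bound on $\partial_ih$. For $\mathcal E\le1$, the posterior mean of $|e^\Lambda-1|$ is therefore $O(\mathcal E)$, plus a term from outside the ball that is exponentially small in $\rho^2$.

Consequently, if $\rho\to\infty$ with $L\ge(1+\delta)\ln\rho/(2\gamma)$ for any fixed $\delta>0$, the total variation distance between the two posteriors tends to zero. The truncated template then recovers the width and shape of the posterior as well as its location.

### C. Sharpness of the exponents

For two strains with complex amplitudes $H_k=h_{k+}-ih_{k\times}$, averaging over sky position and polarization gives

$$\langle(h_1|h_2)\rangle=2\operatorname{Re}\int_{-\infty}^\infty df\,\frac{\tilde H_1\tilde H_2^*}{\bar S(|f|)}.$$

The dominant modes have $n=\ell-m$ and $a=j-J$ of order one. For even $n$, Appendix D gives

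$$\tilde h_{\ell,\ell-n}\simeq K_J\,Y_{\ell,\ell-n}(\tfrac\pi2,0)\,e^{in\varphi(x_s)}\,\Gamma(\tfrac12-ia)\,e^{-\alpha a+ia\vartheta_J}.\tag{21}$$

Here $|K_J|$ is a nonzero constant times $J^{-3/2}e^{-\gamma J}$, $\vartheta_J=\ln J+\text{const}$ is real, and $\alpha=1.247<\pi/2$. Modes with odd $n$ are smaller by a factor $O(J^{-1/2})$.

Averaging also over the viewing angles $(\iota,\phi)$ turns $\|\delta h\|^2$ into a sum of squared mode norms. By Eq. (21), the term $\ell=m=L+1$ alone is of order $\rho^2e^{-2\gamma L}$ times a power of $L$. Together with Eq. (17), this establishes Eq. (1).

For Eq. (2) we use the derivative with respect to the amplitude, which is proportional to $h_L$. We must exclude cancellations among the many terms of $(h_L|\delta h)$. To do so, we take its dipole moment over the viewing angles. The triangle rule leaves only the overlaps between $\ell=L$ and $\ell=L+1$, as in the formula for gravitational recoil [18]:

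$$\oint\sin\iota\,e^{-i\phi}\langle(h_L|\delta h)\rangle\,d\cos\iota\,d\phi=2\sum_mc_m\int_{-\infty}^\infty df\,\frac{\tilde h_{L+1,m+1}\tilde h^*_{Lm}}{\bar S},\tag{22}$$

$$c_m=-\left[\frac{(L-1)(L+3)(L+m+1)(L+m+2)}{(L+1)^2(2L+1)(2L+3)}\right]^{1/2}.$$

As $L\to\infty$, $c_m\to-1$ for $m$ near $L$, and $c_m\to0$ for $m$ near $-L$.

In each remaining term, both modes have the same $n$. Their factors $e^{in\varphi(x_s)}$ combine into the positive number $e^{-2n\operatorname{Im}\varphi(x_s)}$. The product of the two equatorial harmonics has the same sign for every even $n$. Since $\vartheta_{J+1}-\vartheta_J\to0$, all leading terms also share the frequency integral

$$\int_{-\infty}^\infty da\,\Gamma(\tfrac12+i-ia)\,\Gamma(\tfrac12+ia)\,e^{-\alpha(2a-1)}=\frac{2\pi\,\Gamma(1+i)}{(2\cos\alpha)^{1+i}}\ne0.\tag{23}$$

This is the Mellin–Barnes representation of $(1+Z)^{-1-i}$ at $Z=e^{-2i\alpha}$.

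The leading terms therefore add in phase, and Eq. (22) has modulus $\rho^2e^{-2\gamma L+o(L)}$. Some choice of angles must give $|(h_L|\delta h)|$ at least this large, which establishes Eq. (2).

Finally, multiplying the template by $1+u$ changes the log likelihood by exactly $u(h_L|\delta h)-u^2\|h_L\|^2/2$. Since $\|h_L\|\le C\rho$, this gives

$$\max_{\rm angles}\mathcal N\ge\max_{\rm angles}\frac{|(h_L|\delta h)|}{C\rho}=\rho\,e^{-2\gamma L+o(L)}.\tag{24}$$

If $L\to\infty$ with $L\le(1-\delta)\ln\rho/(2\gamma)$, the worst-case significance of the bias diverges. This is the sense in which $L_{\rm bias}$ is a threshold: above it every identifiable source is unbiased, and below it some orientations are not.

### D. Comparison with published parameter estimation

Up to subexponential factors, the worst-case results can be summarized as

$$\mathcal N\sim\|\delta h\|^2/\rho,\tag{25}$$

in place of the usual estimate $\mathcal N\sim\|\delta h\|$. The unoptimized mismatch is of order $\|\delta h\|^2/\rho^2$, so it need only be smaller than $\rho^{-1+o(1)}$.

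Reference [2] reports a nearly edge-on event with mass ratio $8$, total SNR $912.9$, and SNRs of $76.5$ and $34.4$ in its approximate $(5,5)$ and $(6,6)$ modes. Omitting the $(6,6)$ mode, or both, leaves residual SNRs of about $34$ and $84$. Nevertheless, the authors find only slight and moderate biases, respectively. Equation (25) gives $1.3$ and $7.7$. This agreement is only suggestive, since the event lies outside our limit and Eq. (25) has an undetermined prefactor.

Our result does not cover the omission of the $(3,2)$ mode while the $(4,4)$ mode is retained, because that is not a truncation in $\ell$. The $(3,2)$ mode radiates in the same band as the quadrupole, so the mechanism of Sec. IV A does not operate. This is consistent with the large biases found for it in Ref. [2].

## V. CONCLUSIONS

We have determined how quickly mode-truncation biases vanish for non-spinning mergers of large mass ratio. The bias decays at twice the exponential rate of the missing SNR. Asymptotically, each factor of ten in SNR calls for $4.6$ more values of $\ell$ if the goal is unbiased PE. It calls for $9.2$ more if the goal is subtraction down to the noise level, as may be needed in a global fit. The gain applies only to truncation, and it does not relax the accuracy required of the modes that are kept.

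There are several limitations. We have found the exponents but not the prefactors, so Eq. (3) does not certify a particular $L$ for a particular event. Our model omits the radiation-driven inspiral and the motion of LISA. It also does not treat the mass ratio or the spins as independent parameters.

Sections IV A and IV B use the waveform only through Eq. (11). They apply to any family whose modes and parameter derivatives obey a bound of that form, with the coefficient $1/2$ replaced by any number at least twice the relevant $\gamma$. Testing this inequality with numerical relativity spectra would show whether the same argument extends to comparable-mass and spinning binaries.

## APPENDIX A: THE RADIAL SOLUTION IN THE COMPLEX PLANE

We use the standard Liouville–Green error theorem [19]. A solution with WKB form at a reference point keeps that form along any path that avoids the turning points and on which the modulus of the exponential does not decrease. The relative error is inversely proportional to the large parameter, here $\max(J,j)$. Our reference point is the horizon, so we need paths from $x=3$ on which $R$ does not increase.

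For $b\le2$ the turning points are real: $x_-<0<x_t\le x_i$. The barrier transmission amplitude has modulus of order $e^{-JR_0}$, where $R_0=R(x_i)$, including near the barrier top [20]. This fixes the normalization used in Eq. (7).

The function $\zeta$ is a Schwarz–Christoffel map of $\mathbb H$. The intervals $(x_t,x_i)$ and $(-\infty,x_-)$ map to vertical sides. The other intervals map to horizontal sides, whose heights follow from the residues at $x=3$ and $x=0$:

| Interval | $(3,\infty)$ | $(x_i,3)$ | $(0,x_t)$ | $(x_-,0)$ |
|---|---|---|---|---|
| $R$ | $R_0+2\pi\Omega$ | $R_0$ | $0$ | $-2\pi\Omega$ |

The image is a horizontal half-strip, joined by a vertical channel to an unbounded region below. The horizon lies at the far end of the half-strip. Every interior point can be reached from it without moving upward.

For $b>2$, one turning point $x_t$ lies in $\mathbb H$. Level lines of $R$ leave $x=3$ in all directions. Those near the segment $(0,3)$ end at $x=0$, while those near the ray $x>3$ cross the negative axis.

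The first family therefore fills a strip $0<R<R_t$, whose upper edge passes through a turning point. That point must be $x_t$, because an edge through $x_-$ would reach the origin from the wrong side. Points of the strip are reached along level lines.

The rest of $\mathbb H$ has the same sides and angles as the polygon for $b=2$, raised by $R_t$, so it is also reachable. The resulting function $R$ is continuous in $x$ and $b$. Each of its branches is obtained along a path in $\mathbb H$, as required in Sec. III C.

Turning points and edges can be reached from nearby regular points. Grönwall's inequality over such a short path costs at most $e^{\epsilon(J+j)}$. Hence, on our contours,

$$|\psi|+|\partial_{r_*}\psi|\le C_\epsilon\,e^{-JR+\epsilon(J+j)}.$$

The estimate persists in a small complex disk around $\omega$, so Cauchy's formula bounds the frequency derivatives. On the real contour it is uniform as $b\to0$, where the outer turning point moves into the nearly flat region.

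## APPENDIX B: THE CONTOUR THROUGH THE SADDLE

Fix $1/\sqrt2<b\le2$. Near the ISCO, $S\simeq-2\sqrt3(\sqrt2b-1)/w$, so $g\to+\infty$ along every ray that enters $x=1$ from $\mathbb H$. Equation (8) and Appendix A give the boundary values of the harmonic function $g$:

1. On $(0,1)$ it increases from $-\infty$ to $+\infty$.
2. On $(1,3)$ it equals $R$, and is nondecreasing from $R(1)\ge0$ to $R_0$.
3. On $(3,\infty)$ it equals $R_0+4\pi\Omega$, and it decreases into $\mathbb H$.
4. On $(-\infty,0)$ it falls from $R_0+4\pi\Omega$ to a single minimum and then rises to $+\infty$. The minimum is at the unique negative root $x_3<x_-$ of $F$.

This last minimum is negative. To see this, put $z=-x_-$, so that $b=z\sqrt{3+z}$. Integrating Eq. (5) from $-\infty$, where $\operatorname{Im}t=2\pi$, gives

$$g(x_-)=2\sqrt6\,b\int_z^\infty\frac{du}{u^2(3+u)(1+u)^{3/2}}-\sqrt{\frac{12}{1+z}}<\frac{2\sqrt2}{(1+z)^{3/2}}-\sqrt{\frac{12}{1+z}}<0.$$

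Let $G$ be the supremum of $\min g$ over contours from $x=1$ to the ray $x>3$. Any such contour can continue along the ray to the horizon at constant $g$. Item 3 gives $G<R_0+4\pi\Omega$.

We also have $G>R(1)$. Inside the barrier, $R$ strictly increases with $x$. Elsewhere on $(1,3)$ we have $S'>0$, because $dS/d\tau$ is minus the scalar product of future-directed null and timelike vectors. A contour slightly above $(1,3)$ thus has $\min g>R(1)$.

The level $G$ is the one at which the superlevel components containing the two ends merge. Components can merge only at a saddle or at a local minimum of the boundary values. The boundary minima have values $-\infty$, $g(x_3)<0$ and $R(1)$, all below $G$. There is no saddle on the positive axis.

The components must therefore merge at a saddle in $\mathbb H$. The real cubic $F$ has at most one root there, and that root is simple. This root is $x_s$, and the steepest-descent contour through it has $g>G$ at all other points.

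## APPENDIX C: PROOF OF EQ. (15)

We first bound $\operatorname{Im}\varphi$. Define

$$Q(\sigma)=\sigma^2(2\sigma-3)-(\sqrt2b-1)(\sigma^2-3\sigma+3).$$

Expanding both sides shows that $Q(\sigma)Q(-\sigma)=\tfrac{27}2F(1-2\sigma^2/3)$.

For $1/\sqrt2<b\le2$ we have $Q(3/2)<0<Q(7/4)$. The real root $\sigma_3$ thus lies in $(3/2,7/4)$, and

$$\tfrac12<z_3<\tfrac{25}{24},\qquad z_3=-x_3=\tfrac23\sigma_3^2-1.\tag{C1}$$

The other roots are a conjugate pair $\sigma_s,\bar\sigma_s$, with $w(x_s)=\pm i\sqrt{2/3}\,\sigma_s$. The coefficients of $Q$ show that the reciprocals of its three roots sum to one. Hence $2\operatorname{Re}(1/\sigma_s)=1-1/\sigma_3$, and

$$\operatorname{Im}\varphi(x_s)=\frac3{\sqrt2}\left(1-\frac1{\sigma_3}\right)<\frac9{7\sqrt2}<0.910.\tag{C2}$$

Next let $\beta=-\operatorname{Im}\Phi(x_s)$. For $b<2$, $\Phi$ maps $\mathbb H$ onto a rectangle below the real axis, so $\beta>0$.

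By Eq. (10), the point $(x_s,y_s)$ of the elliptic curve $y^2=b^2-p$ lies on one of the lines $y=\pm i\kappa x$. The same line meets the curve at $(\bar x_s,-\bar y_s)$ and at a third point with $x=x_3$. By the addition theorem, the elliptic arguments of three collinear points, measured from infinity, sum to zero modulo periods. The first two sum to $-2i\beta$, so the third is $2i\beta$.

As the argument moves from zero along the imaginary axis, $x$ rises from $-\infty$. The number $2\beta$ is at least the distance at which $x$ first reaches $x_3$. With $P(z)=z^2(3+z)$, this means

$$\beta\ge\frac{\sqrt3}2\int_{z_3}^\infty\frac{dz}{\sqrt{P(z)-b^2}}.\tag{C3}$$

The equation $F(x_3)=0$ reads $b^2=z_3^2(3+z_3-\kappa^2)$. In our range, $\kappa^2\le3/2$ and $\kappa^2b^2\le4/3$. Using Eq. (C1),

$$P(z_3)-b^2=\kappa^2z_3^2=\frac{\kappa^2b^2}{3+z_3-\kappa^2}\le\frac23.$$

Now take $z_1=29/27>z_3$, for which $P(z_1)-4=(z_1-1)(z_1+2)^2>2/3$. Convexity of $P$ gives $P(z_3+u)-b^2\le P(z_1+u)-4$ for all $u\ge0$. Therefore

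$$\beta\ge\frac{\sqrt3}2\int_{z_1}^\infty\frac{dz}{(z+2)\sqrt{z-1}}=\frac\pi2-\arctan\frac{\sqrt2}9>1.413.\tag{C4}$$

Equations (C2) and (C4) give $\beta-\operatorname{Im}\varphi(x_s)>0.503$, which proves Eq. (15).

## APPENDIX D: THE MODES NEAR THE LIGHT-RING FREQUENCY

We first check that the saddle contribution does not vanish. Let $k=Jy/\sqrt{108}$, so that $\partial_{r_*}\psi\simeq-ik\psi$. At leading order in $J$, the even-parity reconstruction in Regge–Wheeler gauge [17] reduces on the equator to

$$\mathfrak h_{tt}=\mathfrak h_{r_*r_*}=-\tfrac r2(\omega^2+k^2)\Psi,\qquad\mathfrak h_{tr_*}=r\omega k\Psi,\qquad\mathfrak h_{\varphi\varphi}=\tfrac r2J^2\Psi.$$

Using $u^au_a=-1$ and $\omega^2-k^2=J^2(1-2/r)/r^2$, we find

$$u^au^b\mathfrak h_{ab}=\left[\frac{J^2}{2r}-r(\omega u^t-ku^{r_*})^2+rJ^2(u^\varphi)^2\right]\Psi.$$

The saddle condition is $\omega u^t-ku^{r_*}=Ju^\varphi$. The bracket therefore reduces to $J^2/(2r)\ne0$.

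For odd parity, the contraction is $O(J)\,\psi\,\partial_\theta Y^*_{\ell m}$. At fixed $n$, the equatorial derivative supplies a factor $O(\sqrt J)$. These modes are thus smaller by $O(J^{-1/2})$.

For $a=j-J$ of order one, matching to parabolic cylinder functions at the barrier top [20] gives the transmission factor

$$(2\pi)^{-1/2}\,\Gamma(\tfrac12-ia)\,e^{\pi a/2}J^{ia},$$

up to a real phase that is affine in $a$. The rest of the exponent is its value at $b=2$, plus a term linear in $a$, plus $o(1)$. The Gaussian integral across $x_s$ contributes $J^{-1/2}$. Inserting these factors into Eq. (6) gives Eq. (21).

To find $\alpha$, we compare the decay $e^{-(\pi/2-\alpha)|a|}$ of Eq. (21) at negative $a$ with $e^{-JG(b)}$. Equation (9) gives

$$\frac\pi2-\alpha=-2G'(2^-)=\beta-\operatorname{Im}\varphi(x_s)-\gamma.$$

At $b=2$ we have $\beta=\pi-\arg[(v-\sqrt3)/(v+\sqrt3)]=1.47742$, with $v$ evaluated at $x_s$. Hence $\alpha=1.247$.

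It remains to justify taking the limit term by term in Eq. (22). For any small $\delta>0$, the range $|a|\ge\delta J$ is exponentially negligible by Eq. (11). So is the range $n\ge\delta J$, because $\operatorname{Im}\varphi>0$ at the saddle and $g>\gamma$ elsewhere on the contour. In the remaining range the saddle-point bound is uniform, and it decays exponentially in both $|a|$ and $n$. Dominated convergence therefore applies.
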